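\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\QED}{\begin{flushright}Q.E.D.\end{flushright}}

\begin{document}

\title{The Structure of Threefolds with Vanishing Hodge Cohomology and a Nonconstant Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth complex algebraic threefold with a nonconstant regular function. We give necessary and sufficient conditions for $H^i(Y,\Omega^j_Y)$ to vanish for all $i>0$ and $j\geq 0$. There are three cases. In the first, $Y$ is affine. In the second, $Y$ is fibred over an affine curve, every fibre is a multiple of a smooth surface, and after a local base change $Y$ is a universal vector extension of an elliptic curve or a pullback of the phase space of Painlev\'e I or III($D_8$). In the third, the regular functions contract finitely many disjoint smooth surfaces and embed the rest of $Y$. The main step, valid in every dimension, describes the fibres of dimension at most 2 of $Y\to\Spec H^0(Y,\OO_Y)$.
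\end{abstract}

AMS Classification. 14J30, 14F17, 14D06, 34M55.

\begin{center}
\large 0. Introduction
\end{center}

Serre [Se] asked which complex manifolds have no higher cohomology with values in the sheaves of differential forms. We study the algebraic form of the problem. Let $Y$ be an algebraic manifold, that is, a smooth irreducible variety over $\CC$, and consider the condition
$$H^i(Y,\Omega^j_Y)=0\quad\mbox{for all } i>0,\ j\geq 0.\leqno{\rm (V)}$$
By a theorem of Mohan Kumar [Ku], the surfaces $S$ satisfying (V) are the following.

(1) Affine surfaces.

(2) $S=\bar S-P$, where $\bar S$ is the ruled surface over an elliptic curve $J$ given by the nonsplit self-extension of $\OO_J$, and $P$ is its canonical section. Here $K_{\bar S}=-2P$.

(3) $S=\bar S-P$, where $\bar S$ is rational, $P\in|-K_{\bar S}|$ is a configuration of type $\tilde D_8$ or $\tilde E_8$, $P^2=0$, and $\OO_P(P)$ is not torsion.

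We call a surface of type (2) or (3) a {\it Mohan Kumar surface}. In particular, it is smooth and irreducible.

Put $A=H^0(Y,\OO_Y)$. Let $X$ be a smooth completion of $Y$ whose boundary is a divisor $D$. The $D$-dimension $\kappa(D,X)$ is the transcendence degree of $A$.

Zhang [Z1] studied threefolds with (V) and $A\neq\CC$. The main theorem of [Z1] fibres $Y$ over an affine curve and shows that the fibres inherit (V). It also shows that a smooth nonaffine fibre forces $\kappa(X)=-\infty$ and $\kappa(D,X)=1$. The paper asks whether $Y$ is affine when all fibres, or the general ones, are affine, and when (V) can be recovered from the fibres. By [Z2], all smooth fibres have the same type, and (V) holds for certain families which are assumed to have a smooth fibrewise completion. By [Z3], $\kappa(D,X)\neq 2$. These results do not determine the singular, reducible or multiple fibres.

We determine all of them. A {\it level set} of $Y$ is a maximal subset on which every element of $A$ is constant, with its reduced structure. Thus level sets are fibres of $Y\to\Spec A$. For $h\in A$ we write $Y_h=\{h\neq 0\}$.

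\medskip
{\bf Theorem A} {\it Let $Y$ be an algebraic manifold of any dimension satisfying (V), and let $F$ be a level set of dimension at most 2. Then $F$ is a point, or a connected union of Mohan Kumar surfaces any two of which have at most one point in common. If $\dim Y=3$, then $F$ is a point or a single Mohan Kumar surface.}

\medskip
{\bf Theorem B} {\it Let $Y$ be an algebraic manifold of dimension 3 with $A\neq\CC$. Then $Y$ satisfies (V) if and only if one of the following holds.

(I) $Y$ is affine.

(II) There is a surjective morphism $f$ from $Y$ to a smooth affine curve $C$ such that every fibre is a multiple $m_cG_c$ of a Mohan Kumar surface $G_c$, and either

\quad (a) for every $c$, $G_c$ has type (2) and its normal bundle has order exactly $m_c$; or

\quad (b) for every $c$, $G_c$ has type (3) and $m_c=1$.

(III) There is a closed subset $E=E_1\sqcup\dots\sqcup E_s$, $s\geq1$, with each $E_i$ a Mohan Kumar surface, such that $Y-E$ is a union of affine open sets of the form $Y_h$; and $H^1(Y,\OO_Y)=H^2(Y,\OO_Y)=0$.

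The $D$-dimension is $3$, $1$, $3$ respectively. In case (III), the conormal bundle of each $E_i$ has positive degree, every closed irreducible surface other than the $E_i$ is affine, and $A$ is not noetherian.}

\medskip
The degree is the intersection number with $P$; see Lemma 5. Case (II) can be made explicit by means of three families $\cS\to B$:

($\alpha$) the universal vector extension of the universal elliptic curve over the open modular curve $B$ of level 3;

($\beta$) the family of spaces of initial conditions of Painlev\'e I,
$$q''=6q^2+\tau,\qquad \tau\in B=\CC;$$

($\gamma$) the corresponding family for Painlev\'e III($D_8$),
$$(\tau\, d/d\tau)^2\log q=q-\tau/q,\qquad \tau\in B=\CC^*.$$

{\bf Theorem C} {\it In case (II), every point of $C$ lies in the image of a nonconstant morphism from a smooth curve $C'$ such that the normalization of $Y\times_CC'$ is the pullback of ($\alpha$), ($\beta$) or ($\gamma$) by a morphism $C'\to B$.}

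\medskip
So the fibres never degenerate, except by acquiring a multiplicity. Every multiplicity occurs in (II)(a). Every Mohan Kumar surface occurs in (III), with any conormal bundle of positive degree.

\medskip
{\bf Corollary} {\it For a threefold $Y$ with (V) and $A\neq\CC$, the following are equivalent:

(1) $Y$ is affine;

(2) no closed subvariety of $Y$ is a Mohan Kumar surface;

(3) some nonconstant morphism from $Y$ to an affine curve has only affine fibres;

(4) $\kappa(D,X)=3$ and $A$ is noetherian.}

\medskip
Affineness of the general fibre is not enough. The preprints [Z3] and [Z4] assert that (V) and $\kappa(D,X)=3$ imply affineness, which overlooks case (III). Simple examples of this case are total spaces of line bundles, of the kind used in [Ne] and [Br1] to produce rings that are not finitely generated. Theorem B shows that contracting Mohan Kumar surfaces is the only way affineness can fail when $\kappa(D,X)=3$. We use no result of [Z1]--[Z4].

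Threefolds with $A=\CC$ lie outside the main theorem of [Z1], and we do not classify them. They exist; see Example 3.

Our analysis of the boundary of a surface follows Mohan Kumar [Ku] and uses Ueda's idea [Ue] of testing a normal bundle on infinitesimal neighborhoods. To control singularities we use the ambient manifold. Every line bundle on $Y$ has a connection. We show that the curvature of a suitable one restricts to a 2-form without zeros on a given component of a level set, and that this forces the component to be smooth.

Section 1 collects lemmas. In Section 2 we construct a morphism whose fibres are the level sets and prove Theorem A. Section 3 contains the remaining proofs and the examples.

\medskip
{\bf Convention} Schemes are separated, and sheaves and cohomology are algebraic. We do not assume that $Y$ is quasi-projective. We write $e$ for the topological Euler number. We use freely that coherent $H^n$ vanishes on a scheme of finite type and dimension at most $n$ with no complete $n$-dimensional component [Kl].

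\begin{center}
\large 1. Preliminary lemmas
\end{center}

\begin{lemma} If $Y$ satisfies (V), then every line bundle on $Y$ has an algebraic connection, and $Y$ contains no complete curve.
\end{lemma}
{\it Proof}. The obstruction to a connection is the Atiyah class, which lies in $H^1(Y,\Omega^1_Y)=0$. Given a complete irreducible curve, choose an effective divisor $Z$ meeting it without containing it. The pullback of $\OO_Y(Z)$ to the normalization of the curve has positive degree and a connection, which is impossible.
\QED

\begin{lemma} Let $T$ be a scheme of finite type and dimension at most 2 without complete curves. Let $\FF\to\FF'$ be a map of coherent sheaves on $T$ whose cokernel has support of dimension at most 1. If $H^1(\FF)=0$, then $H^1(\FF')=0$.
\end{lemma}
{\it Proof}. The kernel has no $H^2$, so the image has no $H^1$. The cokernel has affine support, so it has no $H^1$ either.
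\QED

The next lemma replaces the theorem on formal functions, which is unavailable because our morphisms are not proper.

\begin{lemma} Let $V$ be locally free on $Y$ with $H^i(Y,V)=0$ for $i>0$. Let $g_1,\dots,g_r\in A$ and $I_k=(g_1^k,\dots,g_r^k)\OO_Y$. For every $k$ there is $k'\geq k$ such that

(1) every section of $V/I_kV$ which lifts to $V/I_{k'}V$ lifts to $V$;

(2) the map $H^1(V/I_{k'}V)\to H^1(V/I_kV)$ is zero.
\end{lemma}
{\it Proof}. Call an inverse system essentially zero if each term receives the zero map from some later term. Let $K_k$ be the Koszul complex of $V$ on $g_1^k,\dots,g_r^k$, placed in degrees $-r,\dots,0$. Its cohomology sheaf in degree 0 is $V/I_kV$. Since $Y$ is noetherian, its other cohomology sheaves form essentially zero systems ([Gr], \S2). By the hypercohomology spectral sequence, the kernels and cokernels of
$$\mathbb{H}^i(Y,K_k)\longrightarrow H^i(Y,V/I_kV)$$
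are essentially zero. The terms of $K_k$ have no higher cohomology. Hence $\mathbb{H}^0(Y,K_k)$ is a quotient of $H^0(Y,V)$, and $\mathbb{H}^1(Y,K_k)=0$. Both assertions follow.
\QED

\begin{lemma} Let $\bar S$ be a smooth projective surface, $\Delta$ a nonempty curve on it, and $S=\bar S-\Delta$. Suppose that $\Delta$ is not big, that $S$ contains only finitely many complete irreducible curves, and that
$$H^1(S,\Omega^2_S)=0,\qquad h^1(S,\OO_S)<\infty.$$
Then $H^0(S,\OO_S)=\CC$. Moreover, there is an effective divisor $P$ with support $\Delta$, orthogonal to every component of $\Delta$, such that $K_{\bar S}\cdot P\leq0$.
\end{lemma}
{\it Proof}. The map $H^2_\Delta(\bar S,\Omega^2)\to H^2(\bar S,\Omega^2)=\CC$ is injective. Each connected component of $\Delta$ contributes a direct summand of the source which maps onto the target, because its complement has no $H^2$. So $\Delta$ is connected.

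As $\Delta$ is not big, the intersection form on its components is negative semidefinite. Suppose it is definite. Choose an effective $Z$ with support $\Delta$ which is negative on every component. For $m\gg0$ we have $H^0(\OO_Z(mZ))=0$, so $H^1(\bar S,\OO((m-1)Z))\to H^1(\bar S,\OO(mZ))$ is injective. The direct limit is $H^1(S,\OO_S)$ by [GH]. But $h^1(\OO(mZ))\geq-\chi(\OO(mZ))\to\infty$, a contradiction.

The kernel of the form is therefore spanned by an effective divisor $P$ with support $\Delta$. We take $P$ primitive. It has positive intersection with the closure of every noncomplete curve of $S$. If $g$ were a nonconstant function on $S$, the relation $P\cdot{\rm div}(g-a)=0$ would make all curves $\{g=a\}$ complete. Thus $H^0(S,\OO_S)=\CC$.

If $P=P_1+P_2$ with $P_1,P_2>0$, then $P_1\cdot P_2=-P_1^2>0$. So Ramanujam's lemma applies ([BPV], II.12): a nonzero section of a line bundle on $P$ of degree 0 on every component is a generator. In particular $H^0(\OO_P)=\CC$, and such a bundle has $h^0\leq1$.

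Let $\iota:S\to\bar S$ be the inclusion, and put
$$Q_m=\iota_*\OO_S/\OO(mP)=\bigcup_{l>0}\OO_{lP}((m+l)P).$$
We claim that $\OO_{kP}(P)$ is not torsion for some $k$. The kernel of $\Pic(kP)\to\Pic(P)$ is $H^1(1+\mathcal N)$, where $\mathcal N$ is the nilpotent ideal of $P$ in $kP$. The logarithm identifies it with $H^1(\mathcal N)$, so it is torsion free. If the claim fails and $r$ is the order of $\OO_P(P)$, then $\OO(rP)$ is trivial on every $kP$. Hence $Q_0$ has a section with a pole of order exactly $l$ along $P$ for every multiple $l$ of $r$. This is impossible, since $H^0(S,\OO_S)=\CC$ implies that $H^0(Q_0)$ injects into $H^1(\bar S,\OO)$.

Fix such a $k$, and let $m\geq0$. A section of $\OO_{lP}((m+l)P)$ which does not come from the previous term of the union is nonzero on $P$. It is therefore a generator, and so $l<k$. Each $l$ adds at most one dimension, so $h^0(Q_m)<k$. It follows that
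$$\tfrac m2K_{\bar S}\cdot P-\chi(\OO_{\bar S})=-\chi(\OO(mP))\leq h^1(\OO(mP))\leq h^1(S,\OO_S)+k$$
for all $m$. Thus $K_{\bar S}\cdot P\leq 0$.
\QED

Let $S=\bar S-P$ be a Mohan Kumar surface. For $L\in\Pic S$ put $\deg L=\bar L\cdot P$, where $\bar L$ is any extension of $L$ to $\bar S$. This is well defined because $P$ is orthogonal to its components. Nonzero effective divisors have positive degree by Lemma 1.

\begin{lemma} Let $S$ be a Mohan Kumar surface.

(1) $H^0(S,\OO_S)=\CC$ and $\Omega^2_S\cong\OO_S$.

(2) If $\deg L>0$, then $h^0(L)=\infty$ and $H^1(\Omega^j_S\otimes L)=0$ for all $j$.

(3) In type (2), $e(S)=0$, $\Omega^1_S$ is trivial, and $\Pic S=\Pic J$. A nontrivial $N\in\Pic^0J$ has no cohomology on $S$. Connected finite \'etale covers of $S$ have type (2).

(4) In type (3), $e(S)=2$, and $S$ has no nonzero 1-forms or vector fields.
\end{lemma}
{\it Proof}. Part (1) follows from the positivity of degrees and the formula for $K_{\bar S}$. In (2), $\chi(\bar L(mP))=\chi(\bar L)+m\deg L$, and $h^2(\bar L(mP))=0$ for $m\gg0$. So $h^0(L)=\infty$. Now apply Lemma 2 to the map $\Omega^j_S\to\Omega^j_S\otimes L$ given by a nonzero section.

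A surface of type (2) is the nontrivial $\mathbb{G}_a$-torsor over $J$, that is, the universal vector extension of $J$. It is an algebraic group with the same Picard group and homotopy type as $J$. The direct image of $\OO_S$ on $J$ is an increasing union of iterated extensions of $\OO_J$, and $N$ has no cohomology on $J$. The torsor remains nontrivial after an isogeny. This proves (3).

In type (3), $e(\bar S)=12$ by Noether's formula, and $P$ is a tree of nine rational curves. So $e(S)=12-10=2$. By (V) and the algebraic de Rham theorem, $e(S)=2-h^0(\Omega^1_S)$. Finally $T_S\cong\Omega^1_S$ by (1).
\QED

\begin{lemma} Let $f:Y\to C$ be a surjective morphism to a smooth affine curve, with geometrically integral generic fibre. Let $V$ be locally free on $Y$, let $M=H^0(Y,V)$, and let $\mm$ be the ideal of a point $c\in C$. If one of ${\rm rank}\,M$ and $\dim M/\mm M$ is finite, then they are equal.
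\end{lemma}
{\it Proof}. Since $M$ is torsion free, $\dim M/\mm M\leq{\rm rank}\,M$. So we may assume that $d=\dim M/\mm M$ is finite. Let $R=\hat\OO_{C,c}$. By flat base change, $M\otimes R=H^0(Y_R,V_R)$. The scheme $Y_R$ is integral and its closed fibre is nonempty. Krull's intersection theorem at a point of that fibre shows that $M\otimes R$ is $\mm$-adically separated. Hence it is generated by $d$ elements ([Ma], Theorem 8.4).
\QED

\begin{center}
\large 2. Construction of a morphism whose fibres are the level sets
\end{center}

The equations $g(y)=g(y')$, $g\in A$, define a closed subset of $Y\times Y$. Finitely many $g_1,\dots,g_r$ suffice to define it. Let $R$ be the integral closure of $\CC[g_1,\dots,g_r]$ in $\CC(Y)$. It is finitely generated, and $R\subset A$ because $Y$ is normal. Put $W=\Spec R$. Every element of $A$ is constant on the fibres of $Y\to W$, hence algebraic over $\CC(W)$. This proves the following.

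\medskip
{\bf Proposition} {\it There is a dominant morphism $\varphi:Y\to W$ to a normal affine variety whose nonempty closed fibres are, as sets, the level sets. The field $\CC(W)$ is algebraically closed in $\CC(Y)$ and contains $A$. In particular $\dim W=\kappa(D,X)$.}

\begin{lemma} Let $Y$ satisfy (V) and let $F$ be a level set.

(1) $F$ is connected.

(2) If $F_h$ is affine and nonempty for some $h\in H^0(F,\OO_F)$, then $F$ is a point.

(3) If $\dim F\leq2$, then $H^1(F,\Omega^j_Y|_F)=0$ for all $j$.
\end{lemma}
{\it Proof}. The set $F$ is the zero set of finitely many elements of $A$. By Lemma 3(1) it has a thickening $T$ such that every function on $F$ which lifts to $T$ extends to $Y$, and so is constant. Idempotents lift to $T$, which gives (1).

For (2), we first show that a power of $h$ lifts to $T$. It is enough to treat a thickening $T_1\subset T_2$ with ideal $\mathcal N$ of square zero, with $h$ defined on $T_1$. The obstruction map $\partial:H^0(\OO_{T_1})\to H^1(\mathcal N)$ is a derivation. Every element of $H^1(\mathcal N)$ is killed by a power of $h$, because $(T_1)_h$ is affine. Hence $\partial(h^n)=nh^{n-1}\partial h=0$ for large $n$.

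So a power of $h$ is a nonzero constant, and $F=F_h$ is affine. Then all functions on $F$ lift to $T$. They are all constant, and $F$ is a point.

For (3), take $V=\Omega^j_Y$ in Lemma 3. The zero map in Lemma 3(2) is surjective, since coherent sheaves supported on $F$ have no $H^2$ by Lemma 1. So $H^1(V/I_kV)=0$, and Lemma 2 gives (3).
\QED

{\it Proof of Theorem A}. Suppose that $F$ is not a point. A component of dimension at most 1 would be affine. It would carry a nonzero function vanishing on its scheme-theoretic intersection with the other components. The extension of this function by zero would contradict Lemma 7(2). So $F$ has pure dimension 2.

Let $G$ be a component and $\tilde G$ its normalization. Let $\pi:S\to G$ be a resolution which is an isomorphism over the smooth locus. Choose a smooth projective completion $\bar S$ of $S$ whose boundary is a curve $\Delta$. By Lemma 1, $\Delta$ is nonempty and the only complete curves of $S$ are the exceptional ones.

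{\it Step 1. Cohomology.} Lemmas 7(3) and 2 give
$$H^1(G,\Omega^j_G)=H^1(G,\pi_*\OO_S)=H^1(G,\pi_*\Omega^2_S)=0.$$
The sheaf $R^1\pi_*\OO_S$ has finite length, and $R^1\pi_*\Omega^2_S=0$ by the Grauert--Riemenschneider theorem. Thus $h^1(S,\OO_S)<\infty$ and $H^1(S,\Omega^2_S)=0$.

{\it Step 2. $\Delta$ is not big.} Let $F'$ be the union of the other components. Choose a nonempty smooth affine open set $U\subset G-F'$. If $\Delta$ is big, there is a nonzero function $h_0\in H^0(\OO_S)=H^0(\OO_{\tilde G})$ vanishing outside the preimage of $U$. The finite map $\tilde G\sqcup F'\to F$ is an isomorphism over $U$. So the function $(h_0,0)$ vanishes on the zero set of the conductor, and a power of it descends to a function $h$ on $F$. Then $F_h=U_{h_0}$ is affine and nonempty, contrary to Lemma 7(2).

Lemma 4 now applies. It gives $H^0(\OO_S)=\CC$ and a divisor $P$ with $K_{\bar S}\cdot P\leq0$.

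{\it Step 3. $G$ is normal.} Since $H^0(\pi_*\OO_S)=\CC$ and $H^1(\OO_G)=0$, the sheaf $\pi_*\OO_S/\OO_G$ has no nonzero sections. Its support is affine, so it is zero.

{\it Step 4. A 2-form without zeros.} Choose an effective divisor $Z$ on $Y$ which meets $G$ and does not contain it. Let $\omega\in H^0(Y,\Omega^2_Y)$ be the curvature of a connection on $\OO_Y(Z)$.

Suppose $\pi^*\omega=0$. Then $\pi^*\OO_Y(Z)$ is flat, so its class in $H^2(S,\CC)$ is zero. The class of the closure $\bar Z$ of $\pi^*Z$ in $\bar S$ is then a linear combination of components of $\Delta$, and $P\cdot\bar Z=0$. But $Z\cap G$ is a noncomplete curve, so $P\cdot\bar Z>0$. Hence $\pi^*\omega\neq0$.

Let $Z_0$ be the closure of the zero divisor of $\pi^*\omega$ on $S$. It differs from a canonical divisor of $\bar S$ by a divisor supported on $\Delta$. So $P\cdot Z_0=P\cdot K_{\bar S}\leq0$. Therefore $Z_0$ consists of exceptional curves, and $\omega$ has no zeros on the smooth locus of $G$.

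{\it Step 5. $G$ is smooth.} Let $y\in G$. In \'etale coordinates on $Y$ near $y$, write $\omega=\sum_{k<l} a_{kl}\,dx_k\wedge dx_l$. On the smooth locus of $G$ we have $dx_k\wedge dx_l=b_{kl}\,\omega$ with $b_{kl}$ regular. By normality, $b_{kl}$ is regular at $y$. Since $\sum a_{kl}b_{kl}=1$, some $b_{kl}$ is a unit at $y$. The map $(x_k,x_l)$ from $G$ to $\mathbb{A}^2$ is then \'etale on a punctured neighborhood of $y$, and in particular quasi-finite at $y$. By purity of the branch locus ([SGA], X.3.1), it is \'etale at $y$.

Thus $G$ is smooth, satisfies (V) by Step 1, and has only constant functions. It is a Mohan Kumar surface.

{\it Step 6. Intersections.} Let $G_1\neq G_2$ be components. We have $H^1(\OO_{G_1\cup G_2})=0$ by Lemma 2. So
$$H^0(\OO_{G_1})\oplus H^0(\OO_{G_2})\longrightarrow H^0(\OO_{G_1\cap G_2})$$
is surjective. The affine scheme $G_1\cap G_2$ therefore has only constant functions, and is empty or a point. Two surfaces in a smooth threefold cannot meet in a single point. So if $\dim Y=3$, the connected set $F$ is irreducible.
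\QED

\begin{center}
\large 3. Structure of $Y$ with nonconstant regular functions
\end{center}

In this section $\dim Y=3$ and $A\neq\CC$. If (V) holds, Theorem A shows that the fibres of $\varphi$ have dimension 0 or 2. Hence $\kappa(D,X)$ is 3 or 1. Theorem B is the combination of the next two theorems.

\begin{theorem} $Y$ satisfies (V) and $\kappa(D,X)=3$ if and only if (I) or (III) holds. In case (III), the last assertions of Theorem B hold, and $H^2(Y,\FF)=0$ for every coherent sheaf $\FF$.
\end{theorem}
{\it Proof}. Assume (V) and $\dim W=3$. Then $\varphi$ is birational. Its fibres of positive dimension lie in a proper closed subset, and they are disjoint Mohan Kumar surfaces. So there are finitely many of them. Let $E$ be their union.

By Zariski's Main Theorem, $\varphi$ identifies $Y-E$ with an open set $W_0\subset W$. This set does not meet $\varphi(E)$. Cover $W_0$ by principal open sets $W_h$ of $W$. Then the sets $Y_h\cong W_h$ are affine and cover $Y-E$. So (III) holds, except that $E$ may be empty.

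Now assume (III), allowing $E$ to be empty. For a coherent sheaf $\FF$ we have $H^0(Y_h,\FF)=H^0(Y,\FF)_h$. So there is a map $\OO_Y^r\to\FF$ whose cokernel $Q$ is supported on $E$. Let $\FF'$ be its image. Coherent $H^3$ vanishes on $Y$, and $H^2(\OO_Y)=0$. Hence $H^2(\FF')=0$. Also $H^2(Q)=0$, so $H^2(\FF)=0$. Apply this conclusion to the kernel of $\OO_Y^r\to\FF$. Since $H^1(\OO_Y)=0$, we obtain $H^1(\FF')=0$. Thus
$$H^1(Y,\FF)\cong H^1(Q),\quad\mbox{where $Q$ is a quotient of $\FF|_{kE}$ for some $k$.}\leqno(*)$$
If $E$ is empty, $Y$ is affine by Serre's criterion. This special case is a theorem of Neeman [Ne].

Otherwise let $L$ be the conormal bundle of $E_i$. The fraction field of $A$ is $\CC(Y)$, so $\kappa(D,X)=3$. We can therefore choose $g,g'\in A$ with the same order $l$ along $E_i$ such that $g/g'$ is nonconstant on $E_i$. Their leading terms are independent sections of $L^l$. Some nonzero linear combination of them has a zero, so $\deg L>0$.

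The sheaf $\Omega^j_Y|_{kE_i}$ has a filtration with quotients
$$\Omega^j_{E_i}\otimes L^l,\qquad\Omega^{j-1}_{E_i}\otimes L^{l+1},\qquad 0\leq l<k.$$
These have no $H^1$, by (V) for $E_i$ and Lemma 5(2). By $(*)$ and Lemma 2, $H^1(Y,\Omega^j_Y)=0$. So $Y$ satisfies (V).

Let $T$ be a closed irreducible surface different from the $E_i$, and let $\FF$ be coherent on $T$. Then $Q$ is supported on $T\cap E$, which is affine. So $H^1(\FF)=0$ by $(*)$, and $T$ is affine.

Finally put $A_l=H^0(Y,\OO_Y(-lE_i))$. The same filtration argument gives $H^1(\OO_Y(-2E_i))=0$. Hence $A_1/A_2=H^0(E_i,L)$, which has infinite dimension. Since $A/A_1=\CC$ and $A_1^2\subset A_2$, the ideal $A_1$ is not finitely generated.
\QED

\begin{theorem} $Y$ satisfies (V) and $\kappa(D,X)=1$ if and only if (II) holds.
\end{theorem}
{\it Proof}. We begin with an observation used in both directions. Let $F=mG$ be a fibre of a morphism from $Y$ to a smooth curve, with $G$ smooth. Its normal bundle $N=\OO_G(G)$ satisfies $N^m\cong\OO_G$. The sheaf $\Omega^j_Y|_F$ has a filtration with quotients
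$$\Omega^j_G\otimes N^{-l},\qquad\Omega^{j-1}_G\otimes N^{-l-1},\qquad 0\leq l<m.\leqno(**)$$
Let $p:G'\to G$ be the cyclic \'etale cover with $p_*\OO_{G'}=\bigoplus_{l=0}^{m-1}N^{-l}$. The direct sum of the sheaves $(**)$ is $p_*(\Omega^j_{G'}\oplus\Omega^{j-1}_{G'})$.

Assume (V) and $\dim W=1$. Put $C=\varphi(Y)$ and $f=\varphi$. Then $C$ is a smooth affine curve, $A=H^0(\OO_C)$, and the generic fibre is geometrically integral. By Theorem A each fibre has the form $F=mG$, with $G$ a Mohan Kumar surface.

The connected components of $G'$ have only constant functions, and $\Omega^2_{G'}$ is trivial. Closed 1-forms on $G'$ inject into $H^1(G',\CC)$, so $h^0(\Omega^1_{G'})$ is finite too. Thus the sheaves $(**)$ have finite $h^0$. By (V),
$$H^0(\Omega^j_Y|_F)=H^0(\Omega^j_Y)/\mm H^0(\Omega^j_Y),\qquad H^1(\Omega^j_Y|_F)=0.$$
Since $H^2$ vanishes on $F$, the long exact sequences of the filtration show that the sheaves $(**)$ also have finite $h^1$. We may therefore add Euler characteristics.

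For $j=0$ we obtain $\chi(\OO_{G'})=1$. But $G'$ consists of $m/{\rm ord}(N)$ isomorphic components. So $N$ has order exactly $m$.

For $j=1$, Lemma 6 gives $\chi(\Omega^1_{G'})+1=\rho$, where $\rho$ is the rank of $H^0(Y,\Omega^1_Y)$ over $A$. The Hodge to de Rham spectral sequence now yields
$$m\,e(G)=e(G')=2\chi(\OO_{G'})-\chi(\Omega^1_{G'})=3-\rho.$$
The right side does not depend on the fibre, and the general fibre has $m=1$. Recall that $e(G)$ is 0 in type (2) and 2 in type (3). So all fibres have the same type, and $m=1$ always in type (3). This is (II).

Conversely, assume (II). Functions are constant on fibres, so $\kappa(D,X)=1$. Fix $j$ and put $V=\Omega^j_Y$. By $(**)$ and Lemma 5, $V|_F$ has no higher cohomology for any fibre $F$, and $d=h^0(V|_F)$ does not depend on $F$. Indeed $d=\binom3j$ in case (a), and $d=1$ for $0\leq j\leq3$ in case (b).

Put $M^i=H^i(Y,V)$. Define $f$ over a countable algebraically closed subfield $k\subset\CC$, and choose a point of $C$ generic over $k$. The fibre over this point and the generic fibre of $f$ are obtained from the same $k(C)$-variety by field extension. So their cohomology groups have the same dimensions. Hence $M^0$ has rank $d$, and $M^i$ is torsion for $i>0$.

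Localize at any point of $C$, with parameter $t$ and fibre $F$. We have exact sequences
$$0\longrightarrow M^i/tM^i\longrightarrow H^i(V|_F)\longrightarrow\ker(t:M^{i+1}\to M^{i+1})\longrightarrow0.$$
For $i>0$ the middle term is zero. For $i=0$ the first two terms both have dimension $d$, by Lemma 6. So $M^i$ is torsion free for $i>0$, and therefore zero.
\QED

{\it Proof of the Corollary}. An affine $Y$ satisfies (2), (3) and (4). In cases (II) and (III), $Y$ contains a Mohan Kumar surface, and every morphism to an affine curve contracts it. So (2) and (3) fail. Condition (4) fails by Theorem B.
\QED

{\bf Remark 1} In case (III), the normal bundle of $E_i$ is not torsion. So in any fibration over an affine curve, $E_i$ meets another component of its fibre. Fibres containing no $E_i$ are affine. A smooth nonaffine fibre therefore forces case (II), where $X$ is covered by ruled surfaces. This recovers the conclusions $\kappa(X)=-\infty$ and $\kappa(D,X)=1$ of [Z1].

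\medskip
For Theorem C we use the following known facts. The fibres of ($\alpha$) are the surfaces of type (2). The fibres of ($\beta$) and ($\gamma$) are the surfaces of type (3) with graphs $\tilde E_8$ and $\tilde D_8$ respectively ([Sa], [STT]). Each family has an algebraic foliation by curves, transverse to the fibres, along which every path in $B$ can be lifted from every starting point.

For ($\alpha$) this is the Gauss--Manin foliation on the groups $H^1(J,\CC)/H^1(J,\mathbb{Z})$, and the zero section is a leaf [MM]. For ($\beta$) and ($\gamma$), the function field of $\cS$ is $\CC(\tau,q,q')$ and the foliation is defined by the Painlev\'e equation. See [O] for ($\beta$), and [OKSO], [Ch] for ($\gamma$).

\begin{lemma} A Puiseux series solution of ($\beta$) at $\infty$, or of ($\gamma$) at $0$ or $\infty$, is determined by its leading term.
\end{lemma}
{\it Proof}. By the exponent of a series we mean the exponent of $\tau$ in its leading term. Let $q_1\neq q_2$ be solutions with the same leading term, of exponent $s$.

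In ($\beta$) we have $s>0$, since otherwise $q_1''-6q_1^2$ has exponent at most 0. Let $w=q_1-q_2$ have exponent $\epsilon$. In $w''=6(q_1+q_2)w$, the left side is zero or has exponent at most $\epsilon-2$. The right side has exponent $\epsilon+s$, a contradiction.

In ($\gamma$), put $\theta=\tau\,d/d\tau$. The series $\theta^2\log q_i$ vanishes at the point in question, so $q_i-\tau/q_i$ does too. At $0$ this forces $0<s<1$. At $\infty$ it forces the leading term to be $\pm\tau^{1/2}$. The series $u=\log(q_1/q_2)$ has an exponent $\epsilon\neq0$, and
$$\theta^2u=(q_1-q_2)\Bigl(1+\frac{\tau}{q_1q_2}\Bigr).$$
The left side has exponent $\epsilon$. At $\infty$ the right side has exponent $\epsilon+\frac12$. At $0$ it vanishes to order at least $\epsilon+\min(s,1-s)$. Both are impossible.
\QED

{\it Proof of Theorem C}. Fix $c\in C$. We shrink $C$ around $c$ whenever convenient. Adjoin an $m_c$-th root of a local parameter and normalize. The new family is smooth, and its special fibre is the cover $G'$ in the proof of Theorem 2. This cover is connected and is a Mohan Kumar surface of the same type. So we may assume that $f$ is smooth. By Theorem 2, (V) holds after this and all further base changes to smooth affine curves.

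The geometric generic fibre is obtained from a very general closed fibre by an isomorphism of fields which fixes a countable field of definition of all the data. So it is a geometric fibre of one of the three families. After another base change, $f$ has a section $\sigma$, and there are a morphism $\tau:C-\{c\}\to B$ and an isomorphism
$$\psi:Y-G\longrightarrow\tau^*\cS,\qquad G=f^{-1}(c).$$
In case ($\alpha$) we translate so that $\psi\sigma$ is the zero section.

{\it The foliation extends over $G$.} Let $t$ be an \'etale coordinate on $C$ vanishing only at $c$. A generator of $\Omega^3_Y|_G$ lifts to $Y$ by (V). On each fibre the lift vanishes everywhere or nowhere, so we may assume that $\Omega^3_Y$ is trivial. Then $T_{Y/C}\cong\Omega^1_Y/\OO_Y\,dt$, and (V) gives $H^1(T_{Y/C})=0$.

Hence $\partial/\partial t$ lifts to a vector field $\xi$ on $Y$, and vector fields on $G$ extend to vertical fields on $Y$. In case ($\alpha$) these generate $T_{Y/C}$ along $\sigma$ near $c$, so we can choose $\xi$ tangent to $\sigma$. The difference between $\psi_*\xi$ and the lift of $\partial/\partial t$ along the foliation of $\tau^*\cS$ is vertical. In cases ($\beta$) and ($\gamma$) it is zero by Lemma 5(4). In case ($\alpha$) it is translation invariant on each fibre and vanishes at the origin, so again it is zero.

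Each point of $G$ has an analytic neighborhood $U\times\mathbb{D}$, with $U$ open in $G$ and $\mathbb{D}$ a disc in the $t$-line, on which $\xi=\partial/\partial t$. The map $\psi$ sends each $\{y\}\times(\mathbb{D}-\{0\})$ into a leaf.

{\it The map $\tau$ extends over $c$.} Suppose instead that $\tau(t)$ tends to a puncture of $B$. In case ($\alpha$), the monodromy around $t=0$ acts on $H^1(J,\CC)/H^1(J,\mathbb{Z})$ by a matrix of infinite order. But it fixes the open set $\psi(U\times\{t\})$ pointwise, which is impossible.

In the other two cases, take $U\times\mathbb{D}$ small and centered at a general point of $G$. Then
$$q\circ\psi=t^n\bigl(a(y)+O(t)\bigr)$$
with $a$ holomorphic and nowhere zero on $U$. Moreover $(t,q,q')$ is injective on $U\times(\mathbb{D}-\{0\})$, because $q$ and $q'$ generate $\CC(Y)$ over $\CC(C)$. So distinct points $y$ give distinct Puiseux solutions. By Lemma 8, $a:U\to\CC$ is injective. This is impossible since $\dim U=2$.

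{\it The map $\psi$ extends to an isomorphism.} Let $S$ be the fibre of $\cS$ over $\tau(c)$. Path lifting identifies $\tau^*\cS$ over $\mathbb{D}$ with $S\times\mathbb{D}$. In these coordinates $\psi(y,t)=(\psi_0(y),t)$, where $\psi_0$ is locally biholomorphic. So the birational map $\psi$ is regular and \'etale along $G$, and it is an open immersion.

The set $S-\psi(G)$ contains no curve, for otherwise Lemma 5(2) would give nonconstant functions on $G$. If it were finite and nonempty, local cohomology and $H^2(S,\OO_S)=0$ would give $H^1(G,\OO_G)\neq0$. So $\psi$ is surjective.
\QED

We close with examples.

\medskip
{\bf Example 1} Let $S$ have type (2). Let $\mathbb{Z}/m$ act on $S\times\mathbb{A}^1$, translating $S$ by a point of order $m$ and rotating $\mathbb{A}^1$ faithfully. The action is free, so the quotient inherits (V) from the product. Its fibre over the origin of $\mathbb{A}^1/(\mathbb{Z}/m)$ has multiplicity $m$.

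\medskip
{\bf Example 2} Let $S$ be any Mohan Kumar surface, let $\deg L>0$, and put $Y=\Spec_S\bigoplus_{k\geq0}L^k$; compare [Ne], [Br1]. The sheaf $\Omega^j_Y$ is an extension of the pullbacks of $\Omega^{j-1}_S\otimes L$ and $\Omega^j_S$. So (V) follows from Lemma 5(2). Two independent sections of $L$ are algebraically independent functions on $Y$. Hence $Y$ is in case (III), and the zero section has conormal bundle $L$.

In contrast with case (II), $X$ can be of general type in case (III). Choose a dominant morphism $Y\to\mathbb{A}^3$ sending $S$ to the origin. Let $Z$ be an affine open subset of a threefold of general type, with an \'etale map to $\mathbb{A}^3$ whose image contains the origin. Then $Y\times_{\mathbb{A}^3}Z$ is \'etale over $Y$ and satisfies (V) by flat base change. A component containing a copy of $S$ is not affine and dominates $Z$.

\medskip
{\bf Example 3} Let $S$ have type (2), and let $N\in\Pic^0J$ have infinite order. By Lemma 5(3), the threefolds
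$$\Spec_S\bigoplus_{k\geq0}N^k\qquad\mbox{and}\qquad\Spec_S\bigoplus_{k\in\mathbb{Z}}N^k$$
satisfy (V) and have $A=\CC$. The second is an anti-affine group, and its cohomology is a special case of [Br2]. So the hypothesis $A\neq\CC$ cannot be removed from Theorem B.

For the same reason, the total space of $N\oplus N^{-1}$ over $S$ is a fourfold satisfying (V). Its ring of functions is generated by the pairing of the two coordinates. The zero fibre consists of two threefolds crossing along $S$. Thus the irreducibility of the fibres when $\kappa(D,X)=1$ already fails in dimension 4.

\begin{thebibliography}{OKSO}
\bibitem[BPV]{BPV} W. Barth, C. Peters, A. Van de Ven, {\it Compact Complex Surfaces}, Springer, 1984.
\bibitem[Br1]{Br1} M. Brion, Anti-affine algebraic groups, J. Algebra 321 (2009); arXiv:0710.5211.
\bibitem[Br2]{Br2} M. Brion, The coherent cohomology ring of an algebraic group, Algebr. Represent. Theory 16 (2013); arXiv:1204.2628.
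\bibitem[Ch]{Ch} H. Chiba, The third, fifth and sixth Painlev\'e equations on weighted projective spaces, SIGMA 12 (2016), 019.
\bibitem[GH]{GH} J. Goodman, R. Hartshorne, Schemes with finite-dimensional cohomology groups, Amer. J. Math. 91 (1969).
\bibitem[Gr]{Gr} A. Grothendieck, {\it Local Cohomology} (notes by R. Hartshorne), Lecture Notes in Math. 41, Springer, 1967.
\bibitem[Kl]{Kl} S. Kleiman, On the vanishing of $H^n(X,F)$ for an $n$-dimensional variety, Proc. Amer. Math. Soc. 18 (1967).
\bibitem[Ku]{Ku} N. Mohan Kumar, Affine-like surfaces, J. Algebraic Geom. 2 (1993).
\bibitem[Ma]{Ma} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University Press, 1986.
\bibitem[MM]{MM} B. Mazur, W. Messing, {\it Universal Extensions and One Dimensional Crystalline Cohomology}, Lecture Notes in Math. 370, Springer, 1974.
\bibitem[Ne]{Ne} A. Neeman, Steins, affines and Hilbert's fourteenth problem, Ann. of Math. 127 (1988).
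\bibitem[O]{O} K. Okamoto, Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P. Painlev\'e, Japan. J. Math. 5 (1979), 1--79.
\bibitem[OKSO]{OKSO} Y. Ohyama, H. Kawamuko, H. Sakai, K. Okamoto, Studies on the Painlev\'e equations, V, J. Math. Sci. Univ. Tokyo 13 (2006), 145--204.
\bibitem[Sa]{Sa} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001).
\bibitem[Se]{Se} J.-P. Serre, Quelques probl\`emes globaux relatifs aux vari\'et\'es de Stein, Colloque sur les fonctions de plusieurs variables, Bruxelles, 1953.
\bibitem[SGA]{SGA} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[STT]{STT} M.-H. Saito, T. Takebe, H. Terajima, Deformation of Okamoto--Painlev\'e pairs and Painlev\'e equations, J. Algebraic Geom. 11 (2002); arXiv:math/0006026.
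\bibitem[Ue]{Ue} T. Ueda, On the neighborhood of a compact complex curve with topologically trivial normal bundle, J. Math. Kyoto Univ. 22 (1982/83).
\bibitem[Z1]{Z1} J. Zhang, Threefolds with vanishing Hodge cohomology, Trans. Amer. Math. Soc. 357 (2005); arXiv:math/0312239.
\bibitem[Z2]{Z2} J. Zhang, On the existence of nontrivial 3-folds with vanishing Hodge cohomology, Michigan Math. J. 54 (2006); arXiv:math/0504142.
\bibitem[Z3]{Z3} J. Zhang, On the $D$-dimension of a certain type of threefolds, arXiv:math/0610881.
\bibitem[Z4]{Z4} J. Zhang, Hodge cohomology criteria for affine varieties, arXiv:math/0610884.
\end{thebibliography}

\end{document}
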